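\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}

\title{Decay of correlations for mushroom billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish the rate of mixing in the chaotic sea of Bunimovich's mushroom billiard, for stems of any width whose height is at least three quarters of that width. For the map recording collisions with the circular arc, correlations of H\"older observables are $O(1/n)$. This order is attained when the cap carries a family of marginally unstable periodic orbits. For badly approximable parameters with no such family the order is $1/n^2$. We treat the billiard as a linked twist map and follow unstable curves through the self-similar parts of its induced map, where preservation of area forces them to grow.
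\end{abstract}

\section{Introduction}

Mushroom billiards \cite{Bun01} are the standard example of a Hamiltonian system whose phase space splits cleanly into an integrable island and a chaotic sea. They serve as test cases in quantum chaos \cite{BB07} and Fermi acceleration \cite{GRT14}. Chaotic trajectories linger near the island, and \cite{AMK05,AMK06} traced this to families of marginally unstable periodic orbits in the cap. Their heuristic and numerical analysis gives recurrence times with tail $n^{-2}$, suggesting correlations of order $1/n$. Later \cite{DG11} found exceptional mushrooms with no such family, leaving the consequences open. Mixing rates are known for stadia and flowers \cite{Mar04,CZ05,CZ08,BMT21,BK25} and for linked twist maps \cite{SS14}, but to our knowledge none has been proved for a mushroom.

Fix $0<r<1$ and $h>0$. The table is the upper half of the unit disc together with the stem $[-r,r]\times[-h,0]$. We call the semicircle the \emph{dome} and $[-r,r]\times\{0\}$ the \emph{slit}. Let $T$ be the map from one collision with the dome to the next. We describe a collision by the oriented chord of the unit disc along which the particle leaves, with direction $\theta$ and angular momentum $L$. Reflections in the base of the cap are unfolded by identifying chords under $I_1(\theta,L)=(-\theta,-L)$. Chords with $|L|>r$ form the island. The chaotic sea is
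\[ X=\big(\mathbb{R}/2\pi\mathbb{Z}\times(-r,r)\big)/I_1, \]
with its quotient metric and the invariant probability $\mu$ proportional to $d\theta\,dL$. The chords meeting the slit are represented by
\[ S=\{0<\theta<\pi,\ |L|<r\sin\theta\}, \]
and they meet it at $x=L/\sin\theta$. Put $\omega(L)=\frac2\pi\arccos L$, $I_2(\theta,L)=(\pi-\theta,-L)$ and
\[ F(\theta,L)=(\theta+\pi\omega(L),L),\qquad G_k(\theta,L)=(\theta,L+2h\cos\theta-2rk\sin\theta). \]
Here $F$ is the billiard in the disc. A passage through the stem with $|k|$ wall collisions replaces $x$ by $x+2h\cot\theta-2rk$, followed by a mirror reflection if $k$ is odd. So let $G$ be the identity off $S$, and on $S$ let $Gz=I_2^kG_kz$, where $k$ is the integer with $G_kz\in S$. Then $T=F\circ G$, a linked twist map.

We call $r$ \emph{resonant} if there are coprime integers $0<p<q$ with
\[ \cos\frac{\pi p}{2q}\le r<\cos\frac{\pi p}{2q}\Big/\cos\frac{\pi}{2q}. \]
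This is the condition of \cite{DG11} for a marginally unstable family in the cap. Write $C_n=\int\phi\,\psi\circ T^n\,d\mu-\int\phi\,d\mu\int\psi\,d\mu$. Say that $\phi,\psi$ are \emph{localised} if they vanish outside $S$ and have positive integrals.

\begin{thm}\label{thm:main}
Let $h\ge 3r/2$ and let $\phi,\psi$ be H\"older continuous on $X$. Then $C_n=O(1/n)$. Moreover, as $n\to\infty$:
\begin{enumerate}[(a)]
\item If $r$ is resonant, then $C_n\asymp 1/n$ for localised observables.
\item If $r$ is not resonant, then $C_n=o(1/n)$ for localised observables.
\item If $r$ is not resonant and $\omega(r)$ is badly approximable, then $C_n=O(1/n^2)$, and $C_n\asymp1/n^2$ for localised observables.
\end{enumerate}
\end{thm}

Almost every $r$ is resonant, while the non-resonant example $r=\cos((5+\sqrt2)\pi/23)$ of \cite{DG11} falls under (c). Stems with $h<3r/2$ are not covered; see section \ref{sec:remarks}.

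Two features put mushrooms outside the existing schemes \cite{CZ05,CZ09}. The edges of the slit lie inside the circle carrying the dome, so singularity curves can be tangent to unstable curves. Also the cells of the induced map accumulate, typically at infinitely many points. A curve through such a point may be cut into pieces whose reciprocal expansion factors have infinite sum.

Our strategy comes from Myers Hill's proof of the Bernoulli property for counter-twisting linked twist maps \cite{MH23}. There a curve cut into few pieces is handled by a basic complexity estimate. A curve cut into many must cross a whole cell near an accumulation point, and is then followed using the self-similarity of the cells. We keep this division. The explicit inductions of \cite{MH23} are not available when the accumulation points depend on the arithmetic of $r$. We replace them with a general argument: a self-similar passage that preserves area lengthens curves on average. Tangencies are controlled by a monotonicity property of caustics.

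Section \ref{sec:background} recalls the results we need, and section \ref{sec:curves} introduces the class of curves. Sections \ref{sec:returns} and \ref{sec:fans} describe the induced map and the passage of short curves between accumulation points. The growth lemma is in section \ref{sec:growth}, a Young tower is built in section \ref{sec:markov}, and Theorem \ref{thm:main} is proved in section \ref{sec:proof}. Throughout, $h\ge3r/2$. The constants $C,c>0$, $\lambda>1$ and $\vartheta\in(0,1)$ depend only on $r,h$ and may change between statements.

\section{Background results}\label{sec:background}

The billiard is ergodic on its chaotic sea \cite{Bun01}, so $T$ is ergodic. Let $H$ be the first return map of $T$ to $S$, with return time $R$. Given $\Lambda\subset S$ of positive measure, let $\sigma$ and $N=\sum_{t<\sigma}R\circ H^t$ be the first return times to $\Lambda$ under $H$ and $T$. We will find $\Lambda$ with the following properties.
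\begin{enumerate}[label=(\textbf{Y\arabic*}):]
\item Collapsing stable leaves turns $(\Lambda,H^\sigma,\mu)$ into a full-branch Gibbs--Markov map. The functions $\sigma$ and $R\circ H^t$, $t<\sigma$, are constant on its branches.
\item If $y,y'\in\Lambda$ have separation time $s$, then $\dist((H^\sigma)^ny,(H^\sigma)^ny')\le C(\vartheta^n+\vartheta^{s-n})$, and $\dist(T^ly,T^ly')\le C(\dist(y,y')+\vartheta^s)$ for $0\le l<N(y)$.
\item $\sigma$ has an exponential tail, and the values of $N$ have greatest common divisor $1$.
\end{enumerate}
Suppose these hold and $\mu(z\in\Lambda:N>n)=O(n^{-\beta})$ with $\beta\in\{2,3\}$. Then $C_n=O(n^{1-\beta})$ for H\"older observables; see \cite{You99}, and \cite{MT14} for invertible maps. If the observables vanish outside $S$, then by \cite[Section 7 and Proposition 3.2]{BMT21}
\begin{equation}\label{eq:BMT}
C_n=\sum_{j>n}\mu(z\in\Lambda:N>j)\int\phi\,d\mu\int\psi\,d\mu+O(n^{-\beta}\log n).
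\end{equation}

We take the two twists one at a time. On $Y=S\times\{0,1\}$ let $\Phi(z,0)=(Gz,1)$ and $\Phi(z,1)=(F_Sz,0)$, where $F_S$ is the first return of $F$ to $S$. We call the second coordinate the \emph{type}. The map $\Phi$ is invertible and preserves area, and $\Phi^2=H$ on points of type $0$. Lift $\theta$ to $\mathbb{R}$ and let $\tilde S=\{|L|<r|\sin\theta|\}$. Each branch of $\Phi$ has a \emph{label} $\xi$ and a \emph{rule}:
\begin{itemize}
\item Type $0$: the label is $k$, with $|\xi|=|k|+1$. The rule is $G_kz\in S$, and $\Phi_\xi=I_2^kG_k$.
\item Type $1$: the label is $(n,p)$, with $|\xi|=n$. The rule is that $F^nz\in S+(p\pi,0)$ and $F^jz$ avoids the closure of $\tilde S$ for $0<j<n$. Here $\Phi_\xi z=I_2^p(F^nz-(p\pi,0))$.
\end{itemize}
The points of $S$ obeying a given rule form a \emph{cell}. Those following a given word $\bxi$ of labels form a \emph{cylinder}. The map $(\theta,L)\mapsto(\pi-\theta,L)$, combined with an exchange of types, conjugates $\Phi$ to $\Phi^{-1}$.

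With $d=\sqrt{1-L^2}$ and $a=2h\sin\theta+2rk\cos\theta$, we have $DI_2=-\mathrm{Id}$ and
\[ DG_k=\begin{pmatrix}1&0\\-a&1\end{pmatrix},\qquad DF^n=\begin{pmatrix}1&-2n/d\\0&1\end{pmatrix}. \]
On the cell $k$ we have $|2rk-2h\cot\theta|<2r$, so $a\asymp|k|+1$ and
\begin{equation}\label{eq:a}
a\ge\frac{2h}{\sin\theta}-2r|\cos\theta|\ge2h+h\cos^2\theta-2r|\cos\theta|\ge 2h-\frac{r^2}{h}\ge\frac{7r}{3}.
\end{equation}
The derivative $a'$ is the change in $L$, so $|a'|<2r$ on the cell; also $a''=-a$. Hence there is $\varepsilon_0>0$ such that on the $\varepsilon_0$-neighbourhood of any cell we have $d\ge c$ and, for type $0$, $a\ge2r$. An \emph{extended orbit} is a sequence $y_{j+1}=\Phi_{\xi_j}y_j$ with $y_j$ within $\varepsilon_0$ of the cell $\xi_j$. Lengths are measured by $|d\theta|+|dL|$.

\begin{fact}\label{fact:shadow}
Two extended orbits with the same labels at times $-m,\dots,m$ satisfy $|y_0-y_0'|\le C\lambda^{-m}$.
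\end{fact}

Indeed, by the mean value theorem their difference $(\Delta\theta,\Delta L)$ evolves by shears of the above form. It grows exponentially in forward time if $\Delta\theta\,\Delta L\le0$, and in backward time otherwise.

\section{Admissible curves}\label{sec:curves}

For a smooth graph $L=f(\theta)$ put $\kappa=f+f''$. Up to sign this is the radius of curvature of the caustic of the corresponding rays. It vanishes for the pencil of rays through a point, and in particular along $\partial S$. A graph in $S$ is \emph{admissible} if $|\kappa|\le r$, $\kappa$ is nonincreasing in $\theta$, and
\[ -\tfrac12\le f'\le0\quad\text{(type $0$)},\qquad f'\le-\tfrac{7r}{3}\quad\text{(type $1$)}. \]
Horizontal segments are admissible of type $0$. A \emph{piece} of $W$ for $\Phi^t$ is a connected component of its intersection with a cylinder of length $t$.

\begin{lemma}\label{lem:curves}
Let $W$ be admissible.
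\begin{enumerate}[(a)]
\item $\Phi$ maps each piece of $W$ onto an admissible curve, expanding by at least $\max\{\lambda,c|\xi|\}$. The distortion of $\Phi^t$ on a piece with image $V$ is at most $e^{C|V|}$, and so at most a constant $D$.
\item If $W$ has type $0$, then $x+2h\cot\theta$ is strictly monotone along $W$, with derivative comparable to $1/\sin^2\theta$ in modulus.
\item If $W$ has type $1$ and $j\ge1$, then $F^jW$ meets each translate $\partial S+(p\pi,0)$ in at most $C$ points. The set of $z\in W$ with $\dist(F^jz,\partial\tilde S)<\varepsilon$ has length at most $Cj^2\varepsilon^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $G_k$ adds a sinusoid to $f$. It therefore leaves $\kappa$ unchanged and subtracts $a$ from the slope. The reflection $I_2$ preserves admissibility. For (b), the derivative in question is $(f'\sin\theta-f\cos\theta-2h)/\sin^2\theta$.

Next we claim that
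\begin{equation}\label{eq:nd}
2nd>1\quad\text{whenever $z\in\bar S$ and $F^nz$ lies in the closure of $\tilde S$.}
\end{equation}
By symmetry, and since the case $L=0$ is clear, take $L>0$. The width $2\arccos(L/r)$ of $S$ is less than the step $\pi\omega=2\arcsin d\le\pi d$. So $F^nz$ lies in a different translate of $\bar S$, and $(n+1)\pi\omega>\pi$. This gives (\ref{eq:nd}).

Let $W$ have type $1$, parameterised by $L$. Put $b=-1/f'\le3/(7r)$, $t=bd$ and $t_n=t+2n$. The curve $F^nW$ has slope $-d/t_n\in[-\frac12,0)$. Differentiating again, its function $\kappa$ is
\[ \kappa_n=\Big(1-\frac{t^3+2n}{t_n^3}\Big)L+\frac{t^3}{t_n^3}\,\kappa. \]
The coefficients are nonnegative with sum at most $1$, so $|\kappa_n|\le r$. Writing $U=(\kappa-L)t^2+L$, we have $dt/dL=-tU/d^2$ and $\partial\kappa_n/\partial t=6nU/t_n^4$. Therefore
\[ t_n^3\frac{d\kappa_n}{dL}=\big(t_n^3-t^3-2n\big)+t^3\frac{d\kappa}{dL}-6n\,\frac{t}{t_n}\,\frac{U^2}{d^2}. \]
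The first term is at least $6n(t+n)^2$ and the second is nonnegative. Where $2nd\ge1$,
\[ \Big(\frac{t}{t_n}\Big)^{1/2}\frac{|U|}{d}\le2rbt+\Big(\frac{br^2}{2nd}\Big)^{1/2}\le\frac67\,t+\Big(\frac37\Big)^{1/2}\le\frac67(t+n). \]
Since $t$ is bounded, we obtain
\begin{equation}\label{eq:mono}
\frac{d\kappa_n}{dL}\ge\frac{13}{49}\cdot\frac{6n(t+n)^2}{t_n^3}\ge c.
\end{equation}
With (\ref{eq:nd}) this proves the invariance in (a). The expansion factors are $1+a/(1+|f'|)$ and $1+2n/(d(1+b))$. Their logarithms are uniformly Lipschitz along $W$, and (a) follows by backward contraction.

For (c), points with $2jd\le1$ stay a fixed distance from $\tilde S$ under $F^j$, by (\ref{eq:nd}) and compactness. The remaining points form an arc. Let $L=f_j(\theta)$ be its image and let $g=f_j\pm r\sin\theta$. Then $g''+g=\kappa_j$, whose $\theta$-derivative is at most $-c/j$ by (\ref{eq:mono}). On an interval of length $1$ centred at $\theta_0$, with $\chi=\cos(\theta-\theta_0)$,
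\[ g''+g=\chi^{-1}\big(\chi^2(g/\chi)'\big)'. \]
By Rolle's theorem $g$ has at most three zeros there. Integrating three times, $|g|\ge c\delta^3/j$ outside a bounded number of intervals of length $\delta$. The image spans $O(j)$ unit intervals, which gives (c).
\end{proof}

The inequalities in this proof have room to spare. They persist if $|L|$ and $|\kappa|$ slightly exceed $r$, or $a$ is slightly below $7r/3$. So Lemma \ref{lem:curves} also applies when a fixed sequence of branches is applied to the whole of a short curve near the closure of its cylinder.

\section{Structure of return times}\label{sec:returns}

The isometry $I_2$ permutes the branches $G_k$, and likewise the branches $F^n-(p\pi,0)$. Lengths of pieces are therefore unchanged if the factors $I_2$ are omitted from $\Phi$. We omit them until the end of section \ref{sec:growth}. The resulting map is still invertible and preserves area.

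At height $L$, measure $\theta$ in units of $\pi$ from the left end of $S$, and call this coordinate $u$. Then $F$ is the rotation of $\mathbb{R}/\mathbb{Z}$ by $\omega(L)$, and $S$ is the interval $(0,w)$ with
\[ w(L)=\tfrac2\pi\arccos(|L|/r). \]
The function $w^2$ is Lipschitz and comparable to $r-|L|$, and $|w'|\asymp1/w$. We call $(\pi/2,\pm r)$ the \emph{tips} of $S$. Write $u_j$ for the position after $j$ steps.

Let $p/q$ be a reduced fraction and $A=q\omega-p$. Suppose $q\le2/w$ and $0<A\le w/2$; the case $A<0$ is symmetric. A point with return time $n>q$ starts in $[w-A,w)$ and lands in $(0,A]$, since otherwise $u_q$ or $u_{n-q}$ would lie in $(0,w)$. For a point starting in $[w-A,w)$, the positions $u_1,\dots,u_q$ lie within $A$ of the grid $u_0+\mathbb{Z}/q$. Each advances by $A$ every $q$ steps and cannot jump over $(0,w)$. The nearest has distance $(1/q-w)^++O(A)$ to travel. Hence
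\begin{equation}\label{eq:time}
n=\frac{(1-qw)^+}{|A|}+O(q).
\end{equation}

Fix a large constant $K$ and call a return \emph{long} if $n\ge K/w$. Dirichlet's theorem gives a fraction with $q\le2/w$ and $|A|\le w/2$ at every height. If $A=0$ all return times are at most $q$. So by (\ref{eq:time}) each long return has a fraction with
\begin{equation}\label{eq:long}
qw<1,\qquad 0<|A|\le2/n.
\end{equation}
Let $L_*$ be the height where $\omega=p/q$, so that $|A|\ge\frac2\pi q|L-L_*|$. We call $L_*$ \emph{resonant} if $|L_*|\le r$ and $qw(L_*)<1$. Such a height exists exactly when $r$ is resonant. If instead $|L_*|<r$ and $qw(L_*)\ge1$, then
\[ (1-qw)^+\le Cq|L-L_*|/w(L_*)\le Cq|A|, \]
so $n\le Cq$ and the return is not long. Thus for a long return, either $L_*$ is resonant or $|L_*|>r$.

The fractions in (\ref{eq:long}) lie within $C/q^2$ of $\omega(r)$ or $\omega(-r)$, because $r-|L|\le Cw^2\le C/q^2$. Fractions with denominators in $[Q,2Q]$ are at least $1/(4Q^2)$ apart, so each such range contains boundedly many of them. Summing over all fractions of long returns,
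\begin{equation}\label{eq:sum}
\sum1/q<\infty.
\end{equation}

\begin{lemma}\label{lem:tails}
Let $E_m$ be the set of heights at which some return time exceeds $m$.
\begin{enumerate}[(a)]
\item $|E_m|\le C/m$. At each height, the returns with $n>m$ land in an interval of length at most $C/m$. In particular $\mu(R>m)\le C|E_m|/m$.
\item If $r$ is resonant, then $\mu(R>m)\ge c/m^2$.
\item If $r$ is not resonant, then $|E_m|=o(1/m)$. If also $\omega(r)$ is badly approximable, then $|E_m|\le C/m^2$ and $\mu(R>m)\ge c/m^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The heights with $w<K/m$ have measure $O(m^{-2})$. At other heights, returns with $n>m$ are long, and land in an interval of length $|A|\le2/m$. Each fraction accounts for a set of heights of measure at most $C/(qm)$, so (\ref{eq:sum}) gives (a). For (b), apply (\ref{eq:time}) at heights within $c/m$ of a resonant one.

In (c), every fraction of a long return has $|L_*|>r$. It therefore contributes nothing once $m$ is large, and dominated convergence gives $|E_m|=o(1/m)$. If $\omega(r)$ is badly approximable, such fractions have $|A|\ge c/q\ge cw$, so all return times are at most $C/w$. The distance from $j\omega(L)$ to $\mathbb{Z}$ is at least $c/j-Cjw^2$, so all return times are also at least $c/w$. The last two bounds follow.
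\end{proof}

If $W'$ is a piece of $W$ with image $V$, we define its \emph{weight} to be
\[ \frac{|W'|}{|W|}\Big(\frac{|W|}{|V|}\Big)^{1/2}. \]
If the map expands $W'$ by at least $\Gamma$, the weight is at most $(|W'|/|W|)^{1/2}\Gamma^{-1/2}$. Using a power less than $1$ here follows \cite{CZ09}. A \emph{band} is an interval of heights of length at most $c\min w^2$, where $c$ is small.

\begin{lemma}\label{lem:pieces}
\begin{enumerate}[(a)]
\item Let $W$ be admissible of type $1$ and lie in a band. All but at most $C$ of its pieces are \emph{crossing pieces}: they have long returns with one common fraction, and their images run from $u=0$ to $u=A$ (from $u=w$ to $u=w+A$ if $A<0$). Such an image has length comparable to $|A|$ at any of its points.
\item For any admissible curve, the pieces for $\Phi$ have total weight at most $C$.
\item As $n_0\to\infty$ and a type $1$ curve shrinks to a tip, the total weight of its pieces with $n>n_0$ tends to $0$.
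\item Each point of $\bar Y$ lies in the closure of at most $C$ cells, and on at most $C$ of the analytic curves bounding them.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider an endpoint of a piece with return time $n$, other than an endpoint of $W$. There $u_0+j\omega-p'\in\{0,w\}$ for some $1\le j\le n$ and some integer $p'$. The pair $(j,p')$ is primitive, since otherwise an earlier iterate would lie in $(0,w)$.

Suppose $n<K/\min w$ and fix a value $\omega_0$ of $\omega$ in the band. The point $(j,j\omega_0-p')$ then lies in a rectangle of bounded area centred at the origin. A unimodular lattice has boundedly many primitive points in such a rectangle. By Lemma \ref{lem:curves}(c) there are boundedly many of these pieces.

The other pieces have long returns. If $p/q$ and $p'/q'$ are their fractions at two heights in the band, then (\ref{eq:long}) gives $|pq'-p'q|<1$, so the fractions agree. Throughout the band $|A|\le w/10$ and $qw\le1.1$. Hence $j\omega$ is further than $|A|$ from $\mathbb{Z}$ for $0<j<q$. Discard any piece ending at $L_*$, and say $A>0$. At an endpoint there are three possibilities.
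\begin{itemize}
\item $u_n=0$.
\item $u_j=0$ with $j<n$. Then $u_{j+q}\in(0,w)$, so $n\le j+q$. As $u_n\in[0,A]$, this forces $n=j+q$ and $u_n=A$.
\item $u_j=w$. Then $u_{j-q}\in(0,w)$, so $j\le q$. As $u_0\in[w-A,w]$, this forces $j=q$.
\end{itemize}
The last happens at boundedly many points. Since $n$ is much larger than $q+1/w$, both $u_n$ and $u_n-A$ are monotone along $W$, with $L$-derivative comparable to $n$. So each remaining piece runs from $u_n=0$ to $u_n=A$ and has length comparable to $|A|/n$. Along it $A$ changes by a factor $1+O(q/n)$. This proves (a).

(b) In a band, each non-crossing piece has weight at most $Cn^{-1/2}$. The crossing pieces have total weight at most
\begin{equation}\label{eq:crossweight}
C|W|^{-1/2}\int_W(q|L-L_*|)^{-1/2}\,dL\le Cq^{-1/2}.
\end{equation}
Divide a general type $1$ curve into arcs $W_l$, using bands that shrink geometrically towards the tips. This can only increase the total weight, and $\sum_l|W_l|^{1/2}\le C|W|^{1/2}$. For type $0$, Lemma \ref{lem:curves}(b) shows that all but two pieces have images joining the upper and lower sides of $S$. We call these crossing pieces too. Their images have length comparable to $\sin\theta$, and we integrate $(\sin\theta)^{-1/2}$ as in (\ref{eq:crossweight}).

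(c) It suffices to work in one band. The bounds above deal with non-crossing pieces and with large $q$. If $q$ is bounded and the band is close enough to the tip, then $|L_*|=r$ and $|A|\asymp w^2$. Along $W$ both $u_0$ and $w-u_0$ have derivative at least $c/w$ in modulus. The crossing pieces therefore occupy length $O(w^3)$ and have total weight $O(w^{1/2})$.

(d) For type $0$ this is clear. For type $1$ and returns that are not long, it was shown in (a). A cell with long return time $n$ is bounded by $\partial S$ and by curves with $j\in\{q,n-q,n\}$. If two such cells with $n<n'$ meet at a point where $A\ne0$, the argument in (a) gives $n'=n+q$. By (\ref{eq:time}) none of them reaches a resonant height. At a tip we have $j\omega=p'$, and at most one such pair is primitive.
\end{proof}

By (\ref{eq:long}), labels are locally bounded except at the tips and at the apexes of the following \emph{fans}.
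\begin{itemize}
\item Each resonant height with $|L_*|<r$ has two fans, one for each sign of $A$. For $A>0$ the \emph{entrance wedge} is $w-A<u<w$ and the \emph{exit wedge} is $0<u<A$. We put $\eta=|L-L_*|$ and $c_i=q/d(L_*)$.
\item The corners $(0,0)$ and $(\pi,0)$ of $S$ are the apexes of two fans for $G$. Both wedges are the part of $S$ near the corner. We let $\eta$ be the distance in $\theta$ from the corner and put $c_i=r$.
\end{itemize}
Here $i$ indexes the fans, and $\sum1/c_i<\infty$ by (\ref{eq:sum}). Write $z_i$ and $z_i'$ for the apexes of the entrance and exit wedges. To first order, both wedges have width $2c_i\eta$ at level $\eta$. Define the \emph{size} by $s=c_i^{1/2}\eta$, so that the part $\{s<1\}$ of either linearised wedge has unit area. Let $\Sigma_i$ be the cross-section $\{s=1\}$ of the linearised exit wedge. The self-similarity we need follows from Lemma \ref{lem:pieces} and its proof.

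\begin{fact}\label{fact:fan}
As an admissible curve shrinks to $z_i$, all but boundedly many of its pieces in the entrance wedge are crossing pieces. On each of these $s$ is constant up to a factor $1+o(1)$, and the image has length $2c_i^{1/2}s(1+o(1))$. Magnified by $1/s$ about $z_i'$, the image converges to $\Sigma_i$ in $C^1$. These statements are uniform over the pieces.
\end{fact}

\section{Mapping between fans}\label{sec:fans}

A word is \emph{regular at} $z\in\bar Y$ if the closure of its cylinder contains $z$. By Lemma \ref{lem:pieces}(d) there are finitely many such words of each length. The next lemma is our complexity estimate. Its proof counts sectors, as in \cite{DST14}, but uses injectivity in place of an alignment of the singularities.

\begin{lemma}\label{lem:regular}
There are $C$ and $\vartheta<1$ with the following property. For any $z\in\bar Y$, any $t$, and any admissible curve in a small enough neighbourhood of $z$, the pieces for $\Phi^t$ with words regular at $z$ have total weight at most $C\vartheta^t$.
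\end{lemma}

\begin{proof}
Give a word the \emph{mass} $\prod_j\max\{\lambda,c|\xi_j|\}^{-1/2}$, with the constants of Lemma \ref{lem:curves}(a). The punctured germ at $z$ of a cylinder of length $t$ has finitely many components. We call their images under $\Phi^t$ the \emph{sectors} of generation $t$, and give each the mass of its word. The sectors of one generation are disjoint, since $\Phi$ is injective. By Lemma \ref{lem:pieces}(d) each has at most $C$ children.

Fix $B$ with $4\lambda^{-B/2}<1$. Then fix $n_0$ so large that, after $B$ steps, the descendants of a sector which use a label above $n_0$ have total mass at most $\lambda^{-B/2}$ times its own.

The cylinders of length $B$ with labels at most $n_0$ are bounded by finitely many compact analytic arcs. The number of descendants of a sector in these cylinders exceeds by at most one the number of half-arcs issuing from its vertex into its interior. Off a finite set of vertices there are at most two half-arcs. That finite set carries some number $C_B$ of half-arcs in all, and each enters at most one sector of a given generation. So the total mass $\Theta_l$ of generation $lB$ satisfies
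\[ \Theta_{l+1}\le4\lambda^{-B/2}\Theta_l+C_B\lambda^{-(l+1)B/2}. \]
The regular words of length $t$ therefore have total mass at most $C\vartheta^t$, uniformly in $z$.

Fix such a word and apply its branches to the whole curve. At each step the result meets the boundary of the next cell at most $C$ times, by Lemma \ref{lem:pieces}(d), Lemma \ref{lem:curves} and the remark following it. So the word accounts for at most $Ct$ pieces. By Cauchy--Schwarz their total weight is at most $(Ct)^{1/2}$ times its mass. Increasing $\vartheta$ absorbs this factor.
\end{proof}

We now follow a curve from the exit of one fan to the entrance of the next. Let $\bxi$ be regular at $z_i'$, with $\Phi_{\bxi}z_i'=z_j$. Let $\Sigma_{i,\bxi}$ be the set of $e\in\Sigma_i$ such that, for all small $\varepsilon>0$, the point $z_i'+\varepsilon e$ follows $\bxi$ and then lies in the entrance wedge of fan $j$. This is a finite union of intervals. On it, let $g(e)$ be the size of $D\Phi_{\bxi}\,e$ in the linearised entrance wedge. With $de$ the normalised length on $\Sigma_i$, and summing over all such words, put
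\[ \mathsf P_{ij}=\sum_{\bxi}\int_{\Sigma_{i,\bxi}}de,\qquad \mathsf M_{ij}=\sum_{\bxi}\int_{\Sigma_{i,\bxi}}g^{-1/2}\,de,\qquad \mathsf Q_{ij}=\sum_{\bxi}\int_{\Sigma_{i,\bxi}}g^{-2}\,de. \]
Let $v_i=(4c_i)^{-1/4}$, so that $v\in\ell^4$.

\begin{lemma}\label{lem:matrix}
We have $\|\mathsf M^mv\|_4\le\|v\|_4$ for all $m$, and $\sup_ic_i^{-1/4}(\mathsf M^mv)_i\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Points approaching an apex inside an entrance wedge have next label tending to infinity. So for fixed $i$ the sets $\Sigma_{i,\bxi}$ have disjoint interiors, and $\sum_j\mathsf P_{ij}\le1$.

Likewise, points approaching an apex inside an exit wedge have previous label tending to infinity. Since $\Phi$ is injective, the cones over the sets $D\Phi_{\bxi}\Sigma_{i,\bxi}$ at a given apex $z_j$ have disjoint interiors as $(i,\bxi)$ varies. The map $D\Phi_{\bxi}$ preserves area, so the part of such a cone with size below $1$ has area $\int g^{-2}\,de$. Hence $\sum_i\mathsf Q_{ij}\le1$.

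No exit apex is an entrance apex of the same type, so the words $\bxi$ are nonempty. The segment $\Sigma_i$ is horizontal of type $0$ or vertical of type $1$. After one or more steps both components of its direction are nonzero. Thus $g$ is not constant on any interval, and H\"older's inequality is strict:
\[ \mathsf M_{ij}<\mathsf P_{ij}^{3/4}\mathsf Q_{ij}^{1/4}\quad\text{whenever }\mathsf P_{ij}>0. \]
For each nonzero row, therefore, $\rho_i=\big(\sum_j\mathsf M_{ij}^{4/3}\mathsf Q_{ij}^{-1/3}\big)^{3/4}<1$. For $y\ge0$, H\"older's inequality gives $(\mathsf My)_i^4\le\rho_i^4\sum_j\mathsf Q_{ij}y_j^4$. Summing over the rows,
\[ \|\mathsf My\|_4^4+(\rho_i^{-4}-1)(\mathsf My)_i^4\le\|y\|_4^4. \]
Apply this to $y=\mathsf M^mv$ and sum over $m$. We find that $\|\mathsf M^mv\|_4$ does not increase and that $(\mathsf M^mv)_i\to0$ for each $i$. Since only finitely many $c_i$ lie below any bound, the lemma follows.
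\end{proof}

\section{Growth lemma}\label{sec:growth}

Let $\Prob_W$ and $\E_W$ refer to normalised length on $W$. For $z\in W$, let $\ell_t(z)$ be the length of the image of the piece for $\Phi^t$ that contains $z$.

\begin{lemma}\label{lem:growth}
For every admissible $W$ and every $t\ge0$,
\[ \E_W\big[\ell_t^{-1/2}\big]\le C\big(\vartheta^t|W|^{-1/2}+1\big). \]
\end{lemma}

\begin{proof}
A \emph{stopping time} $\tau$ is a partition of $W$ into pieces for various iterates. Their total weight is $\E_W[(|W|/\ell_\tau)^{1/2}]$. Fix $\varepsilon>0$. We first find $t_0$ and $\delta$ such that every admissible curve with $|W|<\delta$ has a stopping time $1\le\tau\le t_0$ of total weight at most $\varepsilon$.

Let $m,J$ be integers, chosen below independently of $W$, and set $t_0=(m+1)J$. If no $\delta$ works, there is a sequence of counterexamples shrinking to a point $z\in\bar Y$. All limits are taken along this sequence. We follow the pieces step by step, with $z$ as the initial reference point. At each step one of the following occurs.
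\begin{enumerate}[label=(C\arabic*):]
\item The word followed since the reference point was set remains regular at that point.
\item The piece is a crossing piece of a fan $i$, whose apex is the image of the reference point under that word. We then take $z_i'$ as the new reference point.
\item Neither of these holds.
\end{enumerate}
We stop after a step (C3), after $J$ consecutive steps (C1), or after $m+1$ steps (C2). Thus $\tau\le t_0$. Only finitely many reference points and regular words occur. All images before stopping have length tending to $0$, so weights multiply up to factors $1+o(1)$.

If (C1) fails, the new label tends to infinity. So a piece in case (C3) either lies near a tip or is one of boundedly many non-crossing pieces near an apex. By Lemma \ref{lem:pieces} these have total weight $o(1)$.

Let $s_l$ be the size at the $(l+1)$st step (C2). Near $z_i$, the coordinate $\eta$ is a uniformly bi-Lipschitz parameter on each monotone branch of an admissible curve in the entrance wedge. So integrating $s^{-1/2}=c_i^{-1/4}\eta^{-1/2}$ as in (\ref{eq:crossweight}) contributes a factor at most $Cc_i^{-1/4}$. Define
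\[ e_i=\limsup\E_W\big[(|W|/s_0)^{1/2};\text{ the first fan is }i\big]. \]
Summing Lemma \ref{lem:regular} over the length of the initial regular word gives $\sum_ic_i^{1/4}e_i\le C$.

By Fact \ref{fact:fan}, a curve leaving fan $i$ converges after magnification to $\Sigma_i$. The part of it that follows $\bxi$ into fan $j$ converges to $\Sigma_{i,\bxi}$, up to finitely many points. On this part the ratio of the new size to the old converges to $g$. By induction on $l$,
\[ \limsup\E_W\big[(|W|/s_l)^{1/2};\text{ the $(l+1)$st fan is }j\big]\le\sum_ie_i(\mathsf M^l)_{ij}. \]
Replacing size by length multiplies this by $v_j$. A further $J$ steps (C1) multiply it by at most $C\vartheta^J$, by Lemma \ref{lem:regular}. The total weight at time $\tau$ therefore has upper limit at most
\[ C\vartheta^J+C\sup_ic_i^{-1/4}(\mathsf M^mv)_i+Cm\vartheta^J\|v\|_4. \]
By Lemma \ref{lem:matrix} we may choose $m$, and then $J$, to make this less than $\varepsilon$. This is a contradiction, so $\delta$ exists.

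Now take $\varepsilon=1/(2D)$, and put $\tau=1$ on curves with $|W|\ge\delta$. Applying the rule repeatedly gives stopping times $0=\tau_0<\tau_1<\cdots$ with gaps at most $t_0$. Let $\vartheta=2^{-1/t_0}$. By bounded distortion and Lemma \ref{lem:pieces}(b),
\[ \E_W\big[\vartheta^{-\tau_{l+1}}\ell_{\tau_{l+1}}^{-1/2}\,\big|\,\text{the piece at time }\tau_l\big]\le\vartheta^{-\tau_l}\big(\ell_{\tau_l}^{-1/2}+C\big). \]
Stopping at the first $\tau_l>t-t_0$ gives $\E_W[\vartheta^{-\tau_l}\ell_{\tau_l}^{-1/2}]\le|W|^{-1/2}+C\vartheta^{-t}$. Fewer than $t_0$ steps remain, and by Lemma \ref{lem:pieces}(b) they cost a constant factor.
\end{proof}

\section{Markov returns}\label{sec:markov}

We restore the factors $I_2$. The usual route from a growth lemma to a Young tower assumes transversal singularities, so we build the tower directly. It is a version of Young's construction \cite{You98} in which slow approach to the singularities is expressed through labels, in the manner of synchronising words in symbolic dynamics.

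For $z$ with label $\xi$, let $\rho(z)$ be the smaller of $1/|\xi|$ and the distance from $z$ to the set of points violating the rule $\xi$. On an admissible curve, the points with $|\xi|>m$ have length at most $C/m$; for type $1$ this is Lemma \ref{lem:tails}(a). If $|\xi|\le m$ and $\rho(z)<\varepsilon<1/m$, then $G_kz$, or some $F^jz$ with $1\le j\le m$, lies within $Cm\varepsilon$ of $\partial\tilde S$. Apply Lemma \ref{lem:curves}(b),(c), with $m$ a small power of $1/\varepsilon$. We find $\gamma>0$ such that $\{\rho<\varepsilon\}$ has length at most $C\varepsilon^{2\gamma}$ on every admissible curve. Since $\min\{1,y\}\le y^{1/2}$, Lemma \ref{lem:growth} gives
\begin{equation}\label{eq:clear}
\Prob_W(\rho\circ\Phi^t<\varepsilon)\le C\varepsilon^{\gamma}\big(\vartheta^t|W|^{-1/2}+1\big).
\end{equation}

Let $z$ have a complete orbit, with labels $\xi_j$. Define $m(z)$ to be the least integer $m\ge\log|\xi_0|$ such that, for every extended orbit with the labels $\xi_{-m},\dots,\xi_m$, the point $y_0$ obeys the rule $\xi_0$. The event $m(z)=m$ depends only on these labels. By Fact \ref{fact:shadow} it implies $\rho(z)\le C\lambda^{-m}$. Write $m_j=m(\Phi^jz)$. Given a large integer $M$, call $t$ a \emph{Markov time} for $z$ if
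\[ m_j\le|j-t|+M\quad\text{for all }j\in\mathbb{Z}. \]
Thus the \emph{window} $[j-m_j,j+m_j]$ lies in $[t-M,\infty)$ when $j\ge t$, and in $(-\infty,t+M]$ when $j\le t$.

\begin{lemma}\label{lem:markovtimes}
If $M$ is large, the set of points with fewer than $n/2$ Markov times in $[0,n]$ has area at most $C\vartheta^n$.
\end{lemma}

\begin{proof}
Let $W$ be admissible and $j\ge m$. Let $Z$ be the union of those pieces for $\Phi^{j+m}$ that contain a point with $\rho\circ\Phi^j\le C\lambda^{-m}$. By backward contraction the same bound holds on all of $Z$, with a larger $C$. We claim that for some $\vartheta_1<1$,
\begin{equation}\label{eq:window}
\E_W\big[1_Z\,\ell_{j+m}^{-1/4}\big]\le C\vartheta_1^m|W|^{-1/4}.
\end{equation}
The left side is at most $\Prob_W(Z)^{1/2}\,\E_W[\ell_{j+m}^{-1/2}]^{1/2}$. If $|W|\ge\vartheta^{2j}$, then $\Prob_W(Z)\le C\lambda^{-\gamma m}$ by (\ref{eq:clear}), and the second factor is bounded. Otherwise $\E_W[\ell_{j+m}^{-1/2}]\le C\vartheta^j|W|^{-1/2}$ by Lemma \ref{lem:growth}. This proves the claim.

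Area is a mixture of horizontal segments, over which $|W|^{-1/2}$ is integrable. Start from these at a time before all the windows under consideration and apply (\ref{eq:window}) repeatedly. It follows that a prescribed finite family of disjoint windows, with radii $m^{(i)}$, occurs with probability at most $C\prod_iC\vartheta_1^{m^{(i)}}$.

In particular, outside a set of exponentially small area, every window meeting $[0,n]$ has radius at most $n$. Each non-Markov time lies in a window of radius greater than $M$. If $n/2$ times in $[0,n]$ are not Markov, Vitali's covering lemma gives disjoint such windows, centred in $[-n,2n]$, with $\sum m^{(i)}\ge n/18$. Summing over all such families bounds the probability by
\[ C\vartheta_1^{n/36}\Big(1+\sum_{m>M}C\vartheta_1^{m/2}\Big)^{3n+1}. \]
This is exponentially small when $M$ is large.
\end{proof}

\begin{lemma}\label{lem:tower}
There is a set $\Lambda\subset S$ satisfying (Y1)--(Y3).
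\end{lemma}

\begin{proof}
The \emph{central word} of a Markov time $t$ is $\xi_{t-M}\cdots\xi_{t+M}$. Its labels are at most $e^{2M}$, so there are finitely many central words. Let $\Lambda_\zeta$ be the set of points for which $0$ is a Markov time with central word $\zeta$.

\emph{Product structure.} Each branch is defined and uniformly hyperbolic on the $\varepsilon_0$-neighbourhood of its cell. The graph transform along an orbit therefore gives unstable and stable leaves of uniform size and bounded curvature, consisting of extended orbits. If $z,z'\in\Lambda_\zeta$ and $M$ is large, then by Fact \ref{fact:shadow} the unstable leaf of $z$ meets the stable leaf of $z'$ at a point $y$. Its extended orbit has the past labels of $z$ and the future labels of $z'$. It inherits the windows of $z$ for $j\le0$ and those of $z'$ for $j\ge0$. So every step obeys its rule, the orbit is a true orbit, and $y\in\Lambda_\zeta$.

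Suppose $0<t$ are both Markov times. Replacing the past before $0$, or the future after $t$, in this way keeps both of them Markov. Whether a time between them is Markov depends only on $\xi_{-M},\dots,\xi_{t+M}$. Hence each branch of the first return to $\Lambda_\zeta$ maps a union of full stable leaves of $\Lambda_\zeta$ onto a union of full unstable leaves.

\emph{Distortion.} Over two steps the modulus of an unstable slope transforms by $y\mapsto(2n/d+1/(y+a))^{-1}$. This is a uniform contraction, with uniformly Lipschitz dependence on position. By Fact \ref{fact:shadow}, if two orbits share their labels on $[-m,m]$, the logarithms of their unstable expansion factors at time $0$ differ by $O(\vartheta^m)$. Time reversal gives the same for stable factors. As the leaves have uniform size, the usual argument for absolute continuity applies (see \cite{KS86}). The holonomies in $\Lambda_\zeta$ have Jacobians given by the infinite product formula, bounded above and below and H\"older in the labels. With the Markov property this gives (Y1) for every $\Lambda_\zeta$ of type $0$ and positive area, as in \cite{You98}. Property (Y2) follows from contraction along the leaves. For the intermediate iterates $F^j$, note that the difference between two orbits in a cell is an affine function of $j$.

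\emph{Choice of base.} The vertical orbit $o=(\pi/2,0)$ is fixed by $T$ and stays in the interior of its cells. For large $M$ all its times are Markov. Let $\Lambda$ be the set $\Lambda_\zeta$ of type $0$ containing $o$.

A short unstable manifold $W$ of $o$ is admissible, being a smooth limit of images of a horizontal segment. By (\ref{eq:clear}), for large $M$ most $y\in W$ satisfy $m(\Phi^jy)\le j+M$ for all $j\ge0$. Their backward orbits stay near that of $o$, so $\Phi^{-2M}y\in\Lambda$. Thus $\Lambda$ meets the unstable leaf of $o$ in positive length. The same holds for the stable leaf, by time reversal, since $\rho$ is bounded below by a fixed power of its values at adjacent times of the reversed orbit. So $\mu(\Lambda)>0$. The branch containing $o$ has $N=1$, which gives the second part of (Y3).

\emph{Tail of $\sigma$.} Condition on $t$ being a Markov time with central word $\zeta$, and on all labels up to time $t+M$. By the product structure and the distortion bounds, the law of the future is comparable, within a fixed factor, to its law under normalised area on $\Lambda_\zeta$. By ergodicity there are $B$ and $c$ such that, from each of the finitely many $\Lambda_\zeta$ of positive area, a proportion $c$ of points visits $\Lambda$ within $B$ steps. The conditioning determines the earlier Markov times and their central words. So the probability that the first $l$ positive Markov times all miss $\Lambda$ is exponentially small in $l$. By Lemma \ref{lem:markovtimes}, the set of points avoiding $\Lambda$ at times $1,\dots,n$ has exponentially small area. This completes (Y3).
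\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to compare the tails of $N$ and $R$. To avoid logarithmic losses we show that long returns rarely cluster, an idea used in \cite{CZ08,BK25}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\beta=3$ in case (c) and $\beta=2$ otherwise. By Lemma \ref{lem:tails}, $|E_m|\le Cm^{1-\beta}$ and $\mu(R>m)\le Cm^{-\beta}$. The set $H\{R>m\}$ is covered by horizontal segments $W$ of length at most $C/m$, with at most two at each height in $E_m$. On a type $1$ curve, the points with return time above $m'$ have length at most $C/m'$. So Lemma \ref{lem:growth}, applied as in (\ref{eq:clear}), gives for $t\ge1$
\[ \Prob_W(R\circ H^{t-1}>m')\le C(m')^{-1/2}\big(\vartheta^t|W|^{-1/2}+1\big). \]
Multiplying by $|W|$ and integrating over heights,
\begin{equation}\label{eq:cluster}
\mu(R>m,\ R\circ H^t>m')\le Cm^{-\beta}(m')^{-1/2}\big(\vartheta^tm^{1/2}+1\big).
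\end{equation}
Choose $t_n=O(\log n)$ so that $\int_\Lambda\sigma1_{\sigma>t_n}\,d\mu\le n^{-4}$. We will use Kac's formula $\int_\Lambda\sum_{t<\sigma}g\circ H^t\,d\mu=\int_Sg\,d\mu$.

\emph{Upper bound.} Let $R_t=(R\,1_{R\le n})\circ H^t$ and $J_n=\int_SR_0^{\beta+1}\,d\mu$, so that $J_n\le Cn$. Summing (\ref{eq:cluster}) over dyadic $m,m'\le n$,
\[ \int_SR_0^\beta R_t\,d\mu\le C\big(\vartheta^tn+n^{1/2}\log n\big). \]
This also holds for $t=0$. For $0\le t_1\le\dots\le t_\beta=t$, H\"older's inequality gives
\[ \int_SR_0R_{t_1}\cdots R_{t_\beta}\,d\mu\le\Big(\int_SR_0^\beta R_t\,d\mu\Big)^{1/\beta}J_n^{1-1/\beta}. \]
There are at most $(t+1)^{\beta-1}$ such tuples for each $t<t_n$. Expanding the power and applying Kac's formula to the earliest factor,
\[ \int_{\Lambda\cap\{\sigma\le t_n\}}\Big(\sum_{t<\sigma}R_t\Big)^{\beta+1}d\mu\le Cn^{1/\beta}J_n^{1-1/\beta}. \]
The points of $\Lambda$ with $R\circ H^t>n$ for some $t<\sigma$ have measure at most $\mu(R>n)$. By Markov's inequality,
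\[ \mu(z\in\Lambda:N>n)\le n^{-4}+\mu(R>n)+Cn^{-\beta}(J_n/n)^{1-1/\beta}=O(n^{-\beta}). \]
By Lemma \ref{lem:tower} and section \ref{sec:background}, $C_n=O(n^{1-\beta})$. If $r$ is not resonant and we take $\beta=2$, then $\mu(R>n)=o(n^{-2})$ and $J_n=o(n)$. The tail of $N$ is then $o(n^{-2})$, and (\ref{eq:BMT}) gives (b).

\emph{Lower bound.} In cases (a) and (c), Lemma \ref{lem:tails} gives $\mu(R>n)\ge cn^{-\beta}$. On $\Lambda\cap\{\sigma\le t_n\}$ let $\nu$ count the times $t<\sigma$ with $R\circ H^t>n$, and set $\nu=0$ elsewhere. By Kac's formula and (\ref{eq:cluster}), for large $n$,
\[ \int\nu\,d\mu\ge cn^{-\beta},\qquad \int\nu^2\,d\mu\le Cn^{-\beta}\sum_{t<t_n}\big(\vartheta^t+n^{-1/2}\big)\le Cn^{-\beta}. \]
By Cauchy--Schwarz, $\mu(z\in\Lambda:N>n)\ge\mu(\nu\ge1)\ge cn^{-\beta}$. The main term in (\ref{eq:BMT}) is thus comparable to $n^{1-\beta}$ for localised observables. This completes (a) and (c).
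\end{proof}

\section{Final remarks}\label{sec:remarks}

The hypothesis $h\ge3r/2$ enters through Lemma \ref{lem:curves}, which bounds the order of contact between unstable curves and the pencils of rays through the edges of the slit. Sections \ref{sec:fans} and \ref{sec:growth} need only some uniform expansion, which for small $r$ is weak even under our hypothesis. For shorter stems we have no proof that $\kappa$ stays monotone, and we cannot exclude a limit of unstable curves that coincides with such a pencil. We expect Theorem \ref{thm:main} to hold for all $h>0$, but that case remains open.

The map $T$ counts a passage through the stem as one step. This isolates the stickiness of the cap from that of the bouncing ball orbits between the walls of the stem. For the map counting every collision, those orbits should give a term of order $1/n$ for all $r$. We have not treated that map, nor identified the constant in case (a). The constant should depend on whether a regular word leads from one fan of the cap to another, that is, on the matrix $\mathsf P$.

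\end{document}
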